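\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[A Strong Castelnuovo Lemma for every step]
{A Strong Castelnuovo Lemma for Every Step of the Linear Strand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite set spanning $\PP^n$ over an algebraically closed field, and let $a_i(X)$ be the $i$-th Betti number in the linear strand of its coordinate ring. Ghezzi proved that $a_{n-1}(X)\neq0$ exactly when $X$ lies on a rational normal curve or on two proper linear subspaces whose dimensions have sum $n$. We extend this description to all earlier steps of the strand. For every $m$ there is a constant $f(m)$ such that, if $a_{n-m}(X)\neq0$, then $X$ lies on a rational normal scroll of dimension at most $f(m)$ or on two proper linear subspaces whose dimensions have sum less than $n+f(m)$. Nothing is assumed about the position of the points, the size of $n$, or the characteristic. We also show that the expected value $f(m)=m$ fails for every $m\geq2$, even for points in general position and $n$ large.
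\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $k$ is an algebraically closed field and $X$ is a finite set of points spanning $\PP^n=\PP^n_k$. We write $I$ for its ideal in $R=k[x_0,\dots,x_n]$, and
$$a_i=a_i(X)=\dim_k[{\rm Tor}^R_i(R/I,k)]_{i+1}$$
for the Betti numbers of the linear strand. They depend only on the quadrics in $I$. The set $X$ is in general position if no hyperplane contains $n+1$ of its points.

There are two familiar sources of long linear strands. One is a union of two linear subspaces. The other is a rational normal scroll, by which we mean the locus where a $1$-generic $2\times N$ matrix of linear forms has rank at most one. Such a scroll has dimension $n+1-N$. We allow cones, and also $\PP^n$ itself ($N=1$).

\begin{Definition}
Let $\rho(X)$ be the least integer $j\geq0$ such that $X$ is contained either in a rational normal scroll of dimension at most $j$, or in a union $\PP^a\cup\PP^b$ of proper linear subspaces with $a+b\leq n+j-1$.
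\end{Definition}

The linear strands of these two kinds of varieties are well known, and they inject into the linear strand of $X$ (see \cite{Ei}). It follows that
\begin{equation}\label{easy}
\rho(X)\leq m<n\quad\Longrightarrow\quad a_{n-m}\neq0 .
\end{equation}

The converse holds for $m=0$, by \cite{CRV} and \cite{EP}. For $m=1$ and points in general position it is Green's Strong Castelnuovo Lemma \cite[3.c.6]{Gr}; see \cite{EP} and \cite{EGHP} for non-reduced versions. Cavaliere, Rossi and Valla \cite{CRV} conjectured that general position is unnecessary, and Ghezzi proved their conjecture.

\begin{Theorem}[\cite{Gh}]\label{ghezzi}
One has $a_{n-1}\neq0$ if and only if $\rho(X)\leq1$.
\end{Theorem}

For irreducible varieties the last steps of the strand are described by Green's $K_{p,1}$ theorem \cite{Gr} and its refinements (see \cite{KMP}). The general problem of explaining linear syzygies by determinantal equations is studied in \cite{EK} and \cite{SS}. For arbitrary finite sets we know of no analogue of Theorem~\ref{ghezzi} with $m\geq2$. The exact analogue would be a positive answer to the following question.

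\begin{Question}\label{question}
Does $a_{n-m}\neq0$ imply $\rho(X)\leq m$?
\end{Question}

The answer is negative for every $m\geq2$. It remains negative if the points are in general position and $n$ is as large as we like (Proposition~\ref{example}). Our main result, which is Theorem~\ref{main} below, says that the failure is bounded in terms of $m$ alone.

\begin{Theorem}\label{mainintro}
For every $m\geq1$ there is an integer $f(m)$ with the following property. Let $k$ be any algebraically closed field, let $n>m$, and let $X$ be any finite set spanning $\PP^n_k$. If $a_{n-m}\neq0$, then $\rho(X)\leq f(m)$.
\end{Theorem}

Together with (\ref{easy}), this characterizes the families of finite sets whose linear strands end a bounded number of steps before $n$: they are the families on which $\rho$ is bounded.

\begin{Corollary}\label{reduced}
The theorem holds for every reduced closed subscheme of $\PP^n$ not contained in a hyperplane. In particular, a nondegenerate irreducible variety with $a_{n-m}\neq0$ lies on a rational normal scroll of dimension at most $f(m)$.
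\end{Corollary}

Indeed, such a scheme has a finite spanning subset which lies on exactly the same quadrics, and both scrolls and unions of two linear spaces are cut out by quadrics.

Our proof uses a compactness argument and gives no explicit value for $f(m)$. One can take $f(1)=1$ by Theorem~\ref{ghezzi}. Any admissible $f$ satisfies $f(2)\geq3$, and $f(m)\geq2m-2$ for all $m\geq3$ (Section~\ref{examples}). We do not know the optimal $f$.

\medskip

The main idea is to give the points independent variable weights $c_x$ and to study the inverse $G$ of the symmetric tensor $\sum c_x\,x\otimes x$. If $\rho(X)$ is large, all small minors of $G$ on independent sets of points are nonzero. This takes the place of general position.

The tensor $\sum c_x\,x\otimes x$ is the configuration form of \cite{DSW}, where its corank two locus is related to matroid connectivity. Its use as a test of connectivity goes back, for graphs, to \cite{LLW}. Kernels of such forms are related to syzygies, in a different way, in \cite{BSV}.

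\medskip

The paper is organized as follows. Section~\ref{prelim} introduces $G$. Section~\ref{general} contains the central result, Theorem~\ref{sequence}, which concerns infinite matrices satisfying the same differential equations as $G$. In Section~\ref{mainresult} we show that a syzygy gives a quadratic relation among boundedly many rows of $G$, and we use Theorem~\ref{sequence} to reduce Theorem~\ref{mainintro} to a statement in linear algebra. That statement is proved in Section~\ref{proof}. Section~\ref{examples} answers Question~\ref{question}.

\section{Preliminaries}\label{prelim}

Let $V=R_1$ and $W=V^*$. We represent each point of $X$ by a fixed vector of $W$. The following is the usual Koszul description of linear syzygies.

\begin{Lemma}\label{koszul}
Let $1\leq m<n$. Then $a_{n-m}\neq0$ if and only if there is a linear map $\phi:W\to\wedge^{m+1}W$ such that $x\wedge\phi(x)$ vanishes on $X$ but not on all of $W$.
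\end{Lemma}

\begin{proof}
Since $I_1=0$, the number $a_{n-m}$ is the dimension of the kernel of the Koszul differential on $\wedge^{n-m-1}V\otimes I_2$. Identify $\wedge^{n-m-1}V$ with $\wedge^{m+2}W$. The kernel then consists of the quadratic maps $F:W\to\wedge^{m+2}W$ that vanish on $X$ and satisfy $x\wedge F(x)=0$ identically. By exactness of the Koszul complex of $R$, this identity means that $F(x)=x\wedge\phi(x)$ with $\phi$ linear.
\end{proof}

A {\it generic weighting} of $X$ consists of a field $\Omega\supset k$, elements $c_x\in\Omega$ for $x\in X$ that are algebraically independent over $k$, and $k$-derivations $\partial_z$ of $\Omega$ for $z\in X$, such that $\partial_zc_z=1$ and $\partial_zc_x=0$ for $x\neq z$. The {\it standard} one is the separable closure of the rational function field $k(c_x: x\in X)$, with its partial derivatives. Define
$$\kappa_c:V\otimes\Omega\to W\otimes\Omega,\qquad \kappa_c(v)=\sum_{x\in X}c_x\,v(x)\,x .$$
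This map is symmetric. It is invertible because $X$ contains a basis of $W$. For $x,y\in X$ put
$$g_x=\kappa_c^{-1}(x)\in V\otimes\Omega,\qquad G_{xy}=g_x(y).$$
The matrix $G$ is symmetric, and the formula for the derivative of an inverse gives
\begin{equation}\label{flow}
\partial_zG_{xy}=-G_{xz}G_{zy}\qquad(x,y,z\in X).
\end{equation}

\begin{Lemma}\label{link}
Let $1\leq j\leq\rho(X)$, and let $S,S'$ be linearly independent subsets of $X$ with $j$ elements each. Then the submatrix $G_{S,S'}$ is nonsingular.
\end{Lemma}

\begin{proof}
Suppose it is singular. Then some $v\neq0$ vanishes on $S'$ and has $\kappa_c(v)\in\langle S\rangle$. Thus the map $S'^{\perp}\to W/\langle S\rangle$ induced by $\kappa_c$ has determinant zero. By the Cauchy--Binet formula this determinant is
$$\sum_{J\subset X,\ |J|=n+1-j}\ {\det}_{W/\langle S\rangle}(J)\ {\det}_{W/\langle S'\rangle}(J)\ \prod_{x\in J}c_x .$$
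Hence no subset of $X$ is a basis of both $W/\langle S\rangle$ and $W/\langle S'\rangle$.

Edmonds' intersection theorem \cite{Ed} states that, for two matroids on $X$ with rank functions $r_1$ and $r_2$, the largest size of a common independent set is the minimum of $r_1(X_1)+r_2(X_2)$ over the partitions $X=X_1\sqcup X_2$. So there is a partition for which $W_1=\langle X_1,S\rangle$ and $W_2=\langle X_2,S'\rangle$ satisfy $\dim W_1+\dim W_2\leq n+j$. Both spaces have dimension at least $j$, so both are proper. This gives $\rho(X)\leq j-1$, a contradiction.
\end{proof}

\section{Points on a quadric and matrices of finite rank}\label{general}

In this section we prove the result on which Theorem~\ref{mainintro} rests. It concerns an abstract infinite matrix, and the set $X$ plays no role.

\begin{Theorem}\label{sequence}
Let $\Omega$ be a separably closed field. Let $T$ be a finite nonempty set, and let $Y$ be a countably infinite set disjoint from $T$. Let $G$ be a symmetric matrix over $\Omega$ indexed by $T\cup Y$, and put $u_y=(G_{ty})_{t\in T}\in\Omega^T$. Assume that:
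\begin{enumerate}
\item Every finite square submatrix of $G$ is nonsingular.
\item For each $z\in Y$ there is a derivation $\partial_z$ of $\Omega$ such that $\partial_zG_{xy}=-G_{xz}G_{zy}$ for all $x,y\in T\cup Y$.
\item Some nonzero quadratic form vanishes at $u_y$ for all $y\in Y$.
\end{enumerate}
Then there are an infinite subset $Y'\subset Y$ and distinct elements $\lambda_y\in\Omega$, $y\in Y'$, such that the matrix $\big((\lambda_x-\lambda_y)G_{xy}\big)_{x,y\in Y'}$ has finite rank.
\end{Theorem}

The proof occupies the rest of the section. We first express $G$ as a rational function $\Psi$ of two points on a variety. We then show that the polar divisor of $\Psi$ is an equivalence relation, and we obtain $\lambda$ from the quotient. Tensor products are over $\Omega$ unless stated otherwise.

\subsection{The function $\Psi$}

The quadratic forms in (3) are the solutions of a linear system, which is equivalent to the subsystem given by some finite set $S\subset Y$. So we may choose such a form $Q\neq0$ with coefficients in the subfield generated by the $G_{ts}$, $t\in T$, $s\in S$. We move $S$ from $Y$ to $T$, which preserves the hypotheses.

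By (1), a hyperplane through the origin contains $u_y$ for only finitely many $y$, even over $\overline\Omega$. Hence the polar bilinear form $\beta$ of $Q$ is nonzero. (In characteristic two, $Q$ would otherwise be a square over $\overline\Omega$.)

By (2) and the chain rule, $\partial_y$ sends each coefficient of $Q$ to the value at $u_y$ of a quadratic form that does not depend on $y$. Moreover $\partial_yu_x=-G_{xy}u_y$. Applying $\partial_y$ to $Q(u_x)=0$, we obtain a polynomial $N$ such that
\begin{equation}\label{CD}
\beta(u_x,u_y)\,G_{xy}=N(u_x,u_y)\qquad\text{for all }x,y\in Y .
\end{equation}

Choose a closed subset $\Sigma$ of affine space $\mathbb A^T_\Omega$ that is minimal among those containing $u_y$ for infinitely many $y$, and discard the other elements of $Y$. Then $\Sigma$ is irreducible, and each proper closed subset of $\Sigma$ contains $u_y$ for only finitely many $y$. Its rational points are dense, so it is geometrically integral. It spans $\Omega^T$, so $\beta$ does not vanish on $\Sigma\times\Sigma$. Put
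$$K=\Omega(\Sigma),\qquad B=K\otimes K,\qquad \Psi=N/\beta\in{\rm Frac}(B).$$
The ring $B$ is a Noetherian domain, and $\Psi$ is symmetric by (\ref{CD}).

``Almost all $y$'' will mean all but finitely many $y\in Y$. ``Almost all $(x,y)$'' will mean that for almost all $x$ the assertion holds for almost all $y$. An element of $K$ is defined at $u_y$ for almost all $y$, and is determined by these values. The same holds for elements of ${\rm Frac}(B)$ and almost all pairs $(u_x,u_y)$. In particular $\Psi(u_x,u_y)=G_{xy}$ for almost all $(x,y)$. If $\Psi$ were in $B$, it would be a finite sum of pure tensors, contrary to (1). Therefore
$$J=\{H\in B: H\Psi\in B\}$$
is a nonzero proper ideal of $B$. We write $\fa$ for its radical.

After discarding finitely many elements of $Y$, we have $\beta(u_z,\cdot)\neq0$ for all $z\in Y$. Then $g_z=\Psi(u_z,\cdot)\in K$ takes the value $G_{zy}$ at $u_y$ for almost all $y$. Let $\partial_z$ act on the values of functions. It sends the coordinate function $w_t$ to $-G_{tz}g_z$, so it defines a derivation of $K$ extending the given derivation of $\Omega$. Extend it to ${\rm Frac}(B)$ by the Leibniz rule. Comparing values at almost all pairs, we find that
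\begin{equation}\label{dPsi}
\partial_z\Psi=-g_z\otimes g_z .
\end{equation}
In particular $\partial_zJ\subset J$.

\subsection{The polar divisor}

Choose a smooth affine open set $U\subset\Sigma$, with coordinate ring $\cO$, so small that every component of the polar divisor $D$ of $\Psi$ on $U\times U$ dominates both factors. We regard $D$ as a reduced closed set. It is nonempty and symmetric, and its ideal generates $\fa$. For a geometric point $u$ of $U$ put $D_u=\{w:(u,w)\in D\}$.

\begin{Lemma}\label{equivalence}
After shrinking $U$, the set $D$ is an equivalence relation on the geometric points of $U$.
\end{Lemma}

\begin{proof}
The divisors of zeros and poles of $\Psi$ meet in codimension at least two. Hence, for almost all $z$, every component of $D_{u_z}$ is a divisor along which $g_z$ has a pole. Fix such a $z$. Let $E$ and $E'$ be components of $D_{u_z}$, possibly equal, with valuation rings $\cO_E,\cO_{E'}\subset K$.

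Let $H\in\cO\otimes\cO$ be such that $H'=H\Psi$ lies in $\cO\otimes\cO$. These elements $H$ define $D$ set-theoretically. By (\ref{dPsi}),
$$H^2\,(g_z\otimes g_z)=H'\,\partial_zH-H\,\partial_zH'\ \in\ K\otimes\cO+\cO\otimes K .$$
So $H^2$ annihilates the class of $g_z\otimes g_z$ in $(K/\cO_E)\otimes(K/\cO_{E'})$.

Choose $h\in\cO_E$ and $h'\in\cO_{E'}$ such that $hg_z$ and $h'g_z$ have simple poles along $E$ and $E'$ respectively. The class of $hg_z\otimes h'g_z$ generates an $\cO_E\otimes\cO_{E'}$-module isomorphic to $\Omega(E)\otimes\Omega(E')$, and it is annihilated by $H^2$. Hence $H$ vanishes on $E\times E'$.

Thus $D_u\times D_u\subset D$ for a dense set of points $u$. This condition on $u$ is constructible, so after shrinking $U$ it holds for all $u$. Now $D$ is symmetric and transitive. It is closed and dominates $U$, so it also contains the diagonal.
\end{proof}

\subsection{The quotient}

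For $\mu\in K$ put $\delta(\mu)=\mu\otimes1-1\otimes\mu$, and let
$$L=\{\mu\in K:\delta(\mu)\in\fa\}.$$
This is a subfield of $K$ containing $\Omega$. Its elements are constant on the general divisor $D_u$, so its transcendence degree over $\Omega$ is at most one. The next proof uses the classical device of relations of minimal length, as in the Jacobson--Bourbaki correspondence.

\begin{Lemma}\label{quotient}
The field $L$ has transcendence degree one over $\Omega$. Suppose that $\Omega$ has characteristic zero, let $z\in Y$, and let $L_z=\{\mu\in L:\partial_z\mu=0\}$. Then $\delta(L_z)$ generates $\fa$, and $L=\Omega(L_z)$.
\end{Lemma}

\begin{proof}
Fix $z\in Y$. The functions
$$g_z/G_{zz}\qquad\text{and}\qquad w_t-G_{tz}\,g_z/G_{zz}\quad(t\in T)$$
generate the field $K$ over $\Omega$. By hypothesis (2) of the theorem, $\partial_z$ kills all of them. Let $P$ be the $\Omega$-algebra they generate. It has a basis $(b_i)$ consisting of monomials in these functions, so that $\partial_zb_i=0$.

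Let $u\in U(K)$ be the generic point, and regard $D_u$ as a reduced variety over $\overline K$. Its components dominate $U$, so the $b_i$ restrict to rational functions on $D_u$. The ring $B$ is a localization of $K\otimes P$, so $\fa$ is generated by $\fa\cap(K\otimes P)$. The elements of this intersection are exactly the $K$-linear relations among the $b_i$ on $D_u$. In particular there are nonzero relations.

Consider a relation $\sum\alpha_ib_i=0$ on $D_u$, with $\alpha_i\in\overline K$, whose support is minimal. Normalize it so that one chosen coefficient equals $1$. It is then determined by its support. Hence the $\alpha_i$ are fixed by ${\rm Aut}(\overline K/K)$, and $\alpha_i^q\in K$ for some power $q$ of the characteristic exponent.

Let $(u',u'')$ be a generic point of a component of $D$. Both $u'$ and $u''$ are generic points of $U$, and $D_{u'}=D_{u''}$ by Lemma~\ref{equivalence}. By uniqueness of the relation, $\alpha_i^q$ takes the same value at $u'$ and at $u''$. Thus $\alpha_i^q\in L$. The $\alpha_i$ are not all algebraic over $\Omega$, since the components of $D_u$ dominate $U$. This proves the first assertion.

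Now let the characteristic be zero. Then $\alpha_i\in L$ and $H=\sum\alpha_i\otimes b_i\in\fa$. Minimal relations span all relations, so the elements $H$ obtained in this way generate $\fa$. In characteristic zero the radical of a differential ideal is a differential ideal \cite{Ko}. So $\partial_zH=\sum\partial_z\alpha_i\otimes b_i$ is a relation with smaller support, and therefore $\alpha_i\in L_z$.

Since $D$ contains the diagonal, $\sum\alpha_ib_i=0$ in $K$. Hence $H=\sum\delta(\alpha_i)(1\otimes b_i)$, and $\delta(L_z)$ generates $\fa$. It follows that $B/\fa=K\otimes_{\Omega(L_z)}K$. In this ring $\mu\otimes1=1\otimes\mu$ holds only for $\mu\in\Omega(L_z)$, so $L=\Omega(L_z)$.
\end{proof}

\begin{Lemma}\label{simple}
If $\Omega$ has characteristic zero, then $J=\fa$.
\end{Lemma}

\begin{proof}
Let $e$ be the least integer with $\fa^e\subset J$, and suppose that $e\geq2$. The ideal $\fa$ is generated by the vector space $\delta(L)$, so $\fa^{e-1}$ is generated by the powers $\delta(\mu)^{e-1}$. Choose $\mu\in L$ with $\delta(\mu)^{e-1}\Psi\notin B$, and shrink $U$ so that $\mu\in\cO$. Then $\delta(\mu)^{e-1}\Psi$ has a pole along a component of $D$. As in Lemma~\ref{equivalence}, for almost all $z$ the function $(\mu-\mu(u_z))^{e-1}g_z$ has a pole along some component $E$ of $D_{u_z}$.

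Let $C$ be the smooth projective curve with function field $L$. Fix $z$ and $E$ as above, with $\mu(u_z)$ not a critical value of $\mu:C\to\PP^1$. The function $\mu-\mu(u_z)$ vanishes on $E$. So the valuation of $E$ has a center $p\in C$, at which $\mu-\mu(u_z)$ is a local parameter.

The field $\Omega_z$ of constants of $\partial_z$ in $\Omega$ is algebraically closed, and $L_z$ and $\Omega$ are linearly disjoint over $\Omega_z$ \cite{Ko}. By Lemma~\ref{quotient}, $C$ is therefore the base change of a smooth projective curve over $\Omega_z$ whose rational functions lie in $L_z$. Take an affine open subset of that curve whose base change contains $p$. One of its coordinate functions $\lambda\in L_z$ is unramified at $p$. Put $\tau=\lambda-\lambda(p)$. It has the same positive order along $E$ as $\mu-\mu(u_z)$, so
\begin{equation}\label{pole}
\tau^{e-1}g_z\notin\cO_E .
\end{equation}

The function $H'=\delta(\lambda)^e\Psi$ lies in $B$ and has no pole along $E\times U$ or $U\times E$. Write it as a sum of pure tensors with independent second factors. Looking at the leading term along $E\times U$, we see that all the first factors lie in $\cO_E$. By symmetry $H'\in\cO_E\otimes\cO_E$. Since $\partial_z\lambda=0$, equation (\ref{dPsi}) gives
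$$\delta(\lambda)^e(g_z\otimes g_z)=-\partial_zH'\in K\otimes\cO_E+\cO_E\otimes K .$$
As $\delta(\lambda)=\delta(\tau)$, we get
$$\sum_{i=0}^e(-1)^i\binom ei\ \tau^{e-i}g_z\otimes\tau^ig_z=0\qquad\text{in }(K/\cO_E)\otimes(K/\cO_E).$$
The nonzero classes among the $\tau^ig_z$ have distinct pole orders, so they are linearly independent. The term with $i=1$ is nonzero by (\ref{pole}), since $e\geq2$. This is a contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{sequence}}

We claim that there is a nonconstant $\lambda\in K$ such that $H'=\delta(\lambda)\Psi$ lies in $B$ and vanishes on the diagonal. In characteristic zero any nonconstant $\lambda\in L$ will do, by Lemma~\ref{simple} and because $H'$ is skew-symmetric. In characteristic $p$, take a nonconstant $\mu\in L$ and a power $q$ of $p$ with $\delta(\mu)^q\in J$. Then $\lambda=\mu^{pq}$ will do, since $\delta(\lambda)=\delta(\mu)^{pq}$.

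Write $H'=\sum_{i=1}^rh_i\otimes h'_i$. Choose the elements of an infinite set $Y'\subset Y$ one at a time, so that:
\begin{itemize}
\item $\lambda$ and all the $h_i,h_i'$ are regular at $u_y$ for $y\in Y'$;
\item the values $\lambda_y=\lambda(u_y)$ are distinct;
\item $\beta(u_x,u_y)\neq0$ for distinct $x,y\in Y'$.
\end{itemize}
Only finitely many elements are excluded at each stage. By (\ref{CD}),
$$(\lambda_x-\lambda_y)G_{xy}=\sum_{i=1}^rh_i(u_x)h_i'(u_y)$$
for distinct $x,y\in Y'$. For $x=y$ both sides are zero. So the matrix has rank at most $r$. \qed

\section{Main Result}\label{mainresult}

We now restate the main theorem and reduce it to two steps.

\begin{Theorem}\label{main}
For every $m\geq1$ there is an integer $f(m)$ such that $\rho(X)\leq f(m)$ for every algebraically closed field $k$, every $n>m$, and every finite set $X$ spanning $\PP^n_k$ with $a_{n-m}(X)\neq0$.
\end{Theorem}

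\begin{Proposition}[Step 1]\label{step1}
Suppose that $a_{n-m}\neq0$, and give $X$ its standard weighting. Then there are a linearly independent set $T\subset X$ with $1\leq|T|<\binom{m+3}2$ and a nonzero quadratic form over $\Omega$ that vanishes at $(G_{tx})_{t\in T}$ for every $x\in X$.
\end{Proposition}

\begin{Proposition}[Step 2]\label{step2}
Give $X$ a generic weighting, and let $r\geq1$. Let $Y\subset X$ be a linearly independent set with $400r$ elements. Suppose that there are distinct $\lambda_y\in\Omega$, $y\in Y$, such that $\big((\lambda_x-\lambda_y)G_{xy}\big)_{x,y\in Y}$ has rank at most $r$. Then $\rho(X)<400r$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{main}, assuming the two steps]
Suppose that the theorem fails for some $m$. Then there are finite sets $X_\nu\subset\PP^{n_\nu}_{k_\nu}$ with $a_{n_\nu-m}\neq0$ and $\rho(X_\nu)\geq\nu$. Give each its standard weighting $\Omega_\nu$, and choose $T_\nu$ by Proposition~\ref{step1}. Passing to a subsequence, we may index all the $T_\nu$ by one finite set $T$. Since $n_\nu\geq\rho(X_\nu)\geq\nu$, for large $\nu$ we can extend $T_\nu$ to an independent subset of $X_\nu$ with $\nu$ elements. Label the new points $1,\dots,\nu-|T|$.

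Let $\Omega$ be a nonprincipal ultraproduct of the $\Omega_\nu$. It is separably closed. The matrices, derivations and quadratic forms attached to the $X_\nu$ give a symmetric matrix over $\Omega$ indexed by $T\cup\{1,2,\dots\}$, derivations of $\Omega$, and a nonzero quadratic form. The three hypotheses of Theorem~\ref{sequence} hold by Lemma~\ref{link}, equation (\ref{flow}) and Proposition~\ref{step1} respectively.

Let $Y'$ and $\lambda$ be given by Theorem~\ref{sequence}, and let $r\geq1$ bound the rank. Choose $400r$ elements of $Y'$. On these elements, the distinctness of the $\lambda_y$ and the bound on the rank are expressed by finitely many polynomial equations and inequations. So they hold for representatives of the $\lambda_y$ in $\Omega_\nu$, for infinitely many $\nu$. For these $\nu$, Proposition~\ref{step2} gives $\rho(X_\nu)<400r$, a contradiction.
\end{proof}

\subsection{Proof of Step 1}

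Let $\phi$ be as in Lemma~\ref{koszul}. As in \cite{CRV} and \cite{Gh}, we choose coordinates so that the coordinate vectors $e_0,\dots,e_n$ belong to $X$. We may assume that the quadric
$$F(x)=\langle x\wedge\phi(x),\ x_0\wedge\dots\wedge x_{m+1}\rangle$$
is nonzero. In what follows the indices $a,b$ run from $0$ to $m+1$.

For $\gamma$ in the affine space $\mathbb A^X$ let $\kappa_\gamma(v)=\sum\gamma_xv(x)x$. Consider the open set where the principal block of $\kappa_\gamma$ with indices $m+2,\dots,n$ is invertible. On it there are unique linear forms $v_a\in x_a+\langle x_{m+2},\dots,x_n\rangle$ and regular functions $\sigma_{ab}$ with
$$\kappa_\gamma(v_a)=\sum_b\sigma_{ab}e_b .$$
We have $\sigma_{ab}=\sum_x\gamma_xv_a(x)v_b(x)=\sigma_{ba}$. Let $\gamma^0$ be the indicator function of $\{e_{m+2},\dots,e_n\}$. At $\gamma^0$ we have $v_a=x_a$ and $\sigma=0$.

Pair the identity $\sum\gamma_x\,x\wedge\phi(x)=0$ with $v_0\wedge\dots\wedge v_{m+1}$. This gives
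\begin{equation}\label{relation}
\sum_{a,b}q_{ab}\,\sigma_{ab}=0,\qquad q_{ab}=(-1)^a\langle\phi(e_b),\,v_0\wedge\dots\wedge\widehat{v_a}\wedge\dots\wedge v_{m+1}\rangle .
\end{equation}
For $i>m+1$ the vector $e_i$ divides $\phi(e_i)$, so $\phi(e_i)$ pairs to zero with every exterior product of $x_0,\dots,x_{m+1}$. Therefore $\sum q_{ab}(\gamma^0)x_ax_b=F\neq0$. By (\ref{relation}), one of the $\binom{m+3}2$ functions $\sigma_{ab}$ with $a\leq b$ lies, near $\gamma^0$, in the ideal generated by the others. By Krull's theorem, the locus $\{\sigma=0\}$ has a component $Z$ of codimension $d<\binom{m+3}2$.

Choose a generic point $\gamma\in Z(\overline\Omega)$ such that $\gamma_x=c_x$ for all $x$ outside a set $T_0$ of $d$ points. At $\gamma$ we have $\kappa_\gamma(v_a)=0$, and hence
$${\rm d}\sigma_{ab}=\sum_xv_a(x)v_b(x)\,{\rm d}\gamma_x .$$
These differentials vanish on the tangent space of $Z$, so they span a space of dimension at most $d$. Thus the products $v_av_b$, $a\leq b$, are linearly dependent as functions on $X$.

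On the other hand, $\kappa_c(v_a)=(\kappa_c-\kappa_\gamma)(v_a)$ lies in the span of $T_0$. Let $T\subset T_0$ be a basis of that span. The independent linear forms $v_a$ are then combinations of the $g_t$, $t\in T$. So a nonzero quadratic form in the $g_t$ vanishes on $X$. This is a linear condition on the form, with coefficients in $\Omega$, so the form may be taken over $\Omega$. \qed

\section{Proof of the Main Theorem}\label{proof}

It remains to prove Proposition~\ref{step2}. We use the fact that a generic alternating matrix keeps its rank under deformation, much as in Lov\'asz's theory of linear matroid matching \cite{Lo}.

Let $Y\subset X$ and $E=\Omega^Y$. We identify matrices indexed by $Y$ with elements of $E\otimes E$, and we regard $g_z$ as an element of $E$ by restriction. For $\lambda\in E$ let
$$[\lambda,G]=\big((\lambda_x-\lambda_y)G_{xy}\big)_{x,y\in Y},$$
an alternating matrix. For a subspace $\cN\subset E$ we write $H\equiv H'\pmod\cN$ if $H-H'\in\cN\otimes E+E\otimes\cN$. A matrix congruent to zero has rank at most $2\dim\cN$.

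\begin{Lemma}\label{derivative}
Let $\cN$ be the column space of $[\lambda,G]$. For every $z\in X$ we have:
\begin{enumerate}
\item $[\partial_z\lambda,G]\equiv\lambda g_z\otimes g_z-g_z\otimes\lambda g_z\pmod\cN$.
\item $[\partial_z\lambda,G]\equiv0\pmod{\cN+\lambda\cN}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $[\lambda,G]\in\cN\otimes\cN$, its derivative is congruent to zero modulo $\cN$. By (\ref{flow}) this is (1).

For (2), put $\mu=\partial_z\lambda$ and $\cN'=\cN+\lambda\cN$. Let $\pi:E\otimes E\to{\rm Sym}^2(E/\cN')$ be the projection. Because $G$ is symmetric,
$$\pi\big((\lambda\otimes1)[\mu,G]\big)=\pi\big((\mu\otimes1)[\lambda,G]\big)=0 .$$
Multiplying (1) by $\lambda\otimes1$ and applying $\pi$, we obtain
$$(\lambda^2g_z)\cdot g_z=(\lambda g_z)\cdot(\lambda g_z)$$
in the polynomial ring ${\rm Sym}(E/\cN')$. By unique factorization, $g_z$ and $\lambda g_z$ are linearly dependent modulo $\cN'$. Now (2) follows from (1).
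\end{proof}

Let $Y$, $\lambda$ and $r$ be as in Proposition~\ref{step2}. We assume that $\rho(X)\geq400r$ and look for a contradiction. Lemma~\ref{link} then applies to all $j\leq400r$, for any generic weighting.

\subsection{Making $\lambda$ constant on $Y$}

Let $\cN$ be the column space of $[\lambda,G]$, and let $M$ be the vector space of those $\mu\in\Omega^Y$ with $[\mu,G]\equiv0\pmod{\cN+\lambda\cN}$. For $\mu\in M$ the rank of $[\mu,G]$ is at most $4r$.

Fix $Y_0\subset Y$ with $4r+1$ elements. If $\mu\in M$ vanishes on $Y_0$, then the submatrix of $[\mu,G]$ indexed by $Y_0\times{\rm supp}(\mu)$ has the same rank as the corresponding submatrix of $G$. By Lemma~\ref{link}, the support of $\mu$ has at most $4r$ elements. Such $\mu$ therefore form a space of dimension at most $4r$, and $\dim M\leq8r+1$.

By Lemma~\ref{derivative}(2), all the $\partial_z\lambda$ lie in $M$. Choose $S\subset X$ with $|S|\leq8r+1$ such that the $\partial_x\lambda$, $x\in S$, span all of them. For $z\notin S$, subtract from $\partial_z$ a linear combination of the $\partial_x$, $x\in S$, to obtain a derivation $\partial'_z$ that kills $\lambda$.

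Adjoin to $\Omega$ new indeterminates $c'_x$ for $x\in S$, and put $c'_x=c_x$ for $x\notin S$. Extend the $\partial'_z$, $z\notin S$, so that they kill the new indeterminates. For $x\in S$ let $\partial'_x$ be the $\Omega$-derivation $\partial/\partial c'_x$. This is a new generic weighting, and all its derivations kill $\lambda$. The matrix $G$ has changed by a matrix of rank at most $|S|$, so the rank of $[\lambda,G]$ has increased by at most $2|S|$.

Changing notation, we may assume from now on that $\partial_z\lambda_y=0$ for all $z\in X$ and $y\in Y$, and that $[\lambda,G]$ has rank
$$e\leq r+2(8r+1)\leq19r .$$
We again write $\cN\subset\Omega^Y$ for its column space.

\subsection{Extending $\lambda$}

Choose a maximal set $Y'$ with $Y\subset Y'\subset X$ to which $\lambda$ can be extended, with values in $\Omega$, so that $[\lambda,G]$ still has rank $e$. Fix such an extension. Let $\widetilde\cN\subset\Omega^{Y'}$ be the column space of the larger matrix. Restriction to $Y$ maps $\widetilde\cN$ isomorphically onto $\cN$.

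Let $P$ be the set of $z\in Y'$ such that $\partial_w\lambda_z\neq0$ for some $w\in X$. It is disjoint from $Y$. A general linear combination $\mu\in\Omega^{Y'}$ of the $\partial_w\lambda$ has support $P$, and $[\mu,G]$ has rank at most $4e$ by Lemma~\ref{derivative}(2). Hence $G_{Y,P}$ has rank at most $4e$, and the space
$$\cN_1=\cN+\langle g_z|_Y: z\in P\rangle$$
has dimension at most $5e$. Put
$$P'=\{w\in X: g_w|_Y\in\cN_1\},\qquad X'=X\setminus P'.$$
Since $5e<|Y|$, Lemma~\ref{link} shows that $P'$ spans a subspace of $W$ of dimension at most $5e$.

We claim that $X'\subset Y'$. Let $w\in X'$ and $\mu=\partial_w\lambda$. Write $1_z\in\Omega^{Y'}$ for the indicator function of $z$. By Lemma~\ref{derivative}(1),
$$\lambda g_w\otimes g_w-g_w\otimes\lambda g_w\equiv\sum_{z\in P}\mu_z(1_z\otimes g_z-g_z\otimes1_z)\pmod{\widetilde\cN}.$$
Suppose that $g_w$ and $\lambda g_w$ are independent modulo $\widetilde\cN$. Then $g_w$ lies in the span of $\widetilde\cN$ and the vectors $1_z,g_z$ with $z\in P$. Restricting to $Y$ gives $g_w|_Y\in\cN_1$, which is false. So they are dependent. Since $g_w\notin\widetilde\cN$, there is $\alpha\in\Omega$ with $(\lambda-\alpha)g_w\in\widetilde\cN$.

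If $w\notin Y'$, set $\lambda_w=\alpha$. This borders the alternating matrix $[\lambda,G]$ by a vector in its column space, which does not change the rank. That contradicts the maximality of $Y'$, and the claim is proved.

\subsection{The scroll}

Let $\overline V\subset\Omega^{X'}$ be the space of restrictions of elements of $V\otimes\Omega$. Consider the linear map
$$V\otimes\Omega\longrightarrow\Omega^{X'}/\overline V,\qquad v\longmapsto\lambda v .$$
The $g_x$ with $x\in X'$ span a subspace of codimension at most $5e$. For these $x$ we have $(\lambda-\lambda_x)g_x\in\widetilde\cN$ on $Y'$, so the image of that subspace has dimension at most $e$. Thus the map has rank at most $6e$.

Let $v_1,\dots,v_N$ be a basis of the space of elements of its kernel that vanish on $P'$. Then $N\geq n+1-11e$. Choose linear forms $v'_i$ with $v_i'=\lambda v_i$ on $X'$. The matrix
\begin{equation}\label{matrix}
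\begin{pmatrix}v_1&\cdots&v_N\\ v'_1&\cdots&v'_N\end{pmatrix}
\end{equation}
has rank at most one at every point of $X$, and the entries of its first row are linearly independent.

Its second row is not a scalar multiple of the first. For if $v_i'=\alpha v_i$ for all $i$, then all the $v_i$ vanish at the points $y\in Y\cap X'$ with $\lambda_y\neq\alpha$. These points are independent, and there are at least $400r-5e-1>11e$ of them, which is impossible.

These three properties of (\ref{matrix}) are constructible conditions defined over $k$. By the Nullstellensatz there is a matrix over $k$ with the same properties, and we now work with it.

If it is $1$-generic, then $X$ lies on a scroll of dimension $n+1-N\leq11e$. If it is not, there is $\alpha\in k$ such that the linear map $v_i\mapsto v'_i-\alpha v_i$ has a nonzero kernel $V_1\subset V$. Its image $V_2$ is also nonzero, and $\dim V_1+\dim V_2=N$. The vanishing of the $2\times2$ minors gives $V_1V_2\subset I$. So $X$ lies on two proper linear subspaces whose dimensions have sum $2n-N\leq n+11e-1$.

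In both cases $\rho(X)\leq11e<400r$. This contradiction proves Proposition~\ref{step2}, and with it Theorem~\ref{main}. \qed

\section{Examples}\label{examples}

The syzygy in the next proof is of the type constructed by Green and Lazarsfeld in the appendix to \cite{Gr}. The point of the example is that its quadrics vanish at an extra point, which lies on none of the smallest scrolls containing the curve.

\begin{Proposition}\label{example}
Let $m\geq2$. For all sufficiently large $n$ there is a finite set $X\subset\PP^n$ in general position with $a_{n-m}\neq0$ and $\rho(X)>m$.
\end{Proposition}

\begin{proof}
Let $C$ be a smooth plane curve of degree $m+1$. Embed it in $\PP^n$ by a line bundle $\mathcal L$ of large degree, so that $V=H^0(\mathcal L)$ and every subscheme of $C$ of length at most $2m+1$ is linearly independent. Choose plane coordinates $s_0,s_1,s_2$ such that $s_0$ cuts a reduced divisor $D$ on $C$. Let $\Pi\subset W$ be the span of $D$. It has dimension $m+1$, and $\Pi^\perp=s_0H^0(\mathcal L(-1))$.

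Choose $t\in H^0(\mathcal L(-1))$ with no zero on $D$, and put $v_1=s_2t$ and $v_2=-s_1t$. The values of $(v_1,v_2)$ at the $m+1\geq3$ points of $D$ are pairwise independent. So there is a vector $\psi\in\Pi$ with $v_1(\psi)=v_2(\psi)=0$ whose coordinates in the basis $D$ are all nonzero.

For $i=1,2$ let $\lambda_i=s_i/s_0$. Choose an endomorphism of $V$ that is multiplication by $\lambda_i$ on $\Pi^\perp$ and kills $v_1$ and $v_2$, and let $A_i\in{\rm End}(W)$ be its transpose. For $x\in C\setminus D$ the vector $\pi_i=A_ix-\lambda_i(x)x$ lies in $\Pi$, and
$$v_1(\pi_1)+v_2(\pi_2)=-(\lambda_1v_1+\lambda_2v_2)(x)=0 .$$
Fix a generator $\theta$ of $\wedge^{m+1}\Pi$, and define $\omega_i\in\wedge^m\Pi$ by $\omega_i\wedge\pi=v_i(\pi)\theta$ for $\pi\in\Pi$. Put
$$\phi(x)=\omega_1\wedge A_1x+\omega_2\wedge A_2x .$$
For $x\in C\setminus D$ we get $\phi(x)=(\lambda_1(x)\omega_1+\lambda_2(x)\omega_2)\wedge x$. So $x\wedge\phi(x)$ vanishes on $C$. It also vanishes at $\psi$, because $\psi\wedge\omega_i=0$.

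Suppose that it vanishes identically. Then $\phi(x)=\omega\wedge x$ for a fixed $\omega$. Take $x,x'\in C\setminus D$ with $\lambda_1(x)\neq\lambda_1(x')$. The nonzero element $\sum_i(\lambda_i(x)-\lambda_i(x'))\omega_i$ of $\wedge^m\Pi$ then maps to zero in $\wedge^m(W/\langle x,x'\rangle)$. This is impossible, since $\Pi\cap\langle x,x'\rangle=0$.

Let $X$ consist of $\psi$ and more than $2\deg\mathcal L$ general points of $C$. It is in general position, and $a_{n-m}\neq0$ by Lemma~\ref{koszul}. It has more than $2n$ points, so it does not lie on two hyperplanes. Every quadric through $X$ contains $C$.

Suppose that $X$ lies on a scroll of dimension at most $m$, defined by a $2\times N$ matrix with $N\geq n+1-m$. The ratio of the rows defines a nonconstant map $C\to\PP^1$. Each nontrivial combination of the rows consists of $N$ independent linear forms vanishing on a fiber $D'$ of this map. Hence $\deg D'\leq m$. By Noether's theorem \cite{Ha}, a smooth plane curve of degree $m+1$ has gonality $m$. So $\deg D'=m$, and those $N$ forms cut out exactly the span of $D'$.

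Some combination of the rows vanishes at $\psi$, so $\psi$ lies in the span of a fiber $D'$. As $D\cup D'$ is linearly independent, $\psi$ lies in the span of $D\cap D'$, which is a proper subset of $D$. This contradicts the choice of $\psi$. Hence $\rho(X)>m$.
\end{proof}

\begin{remark}
Let $S\subset\PP^g_{\mathbb C}$ be a K3 surface of genus $g\geq4$ whose Picard group is generated by the hyperplane class. That class is not a sum of two moving classes, so $S$ lies on no scroll other than $\PP^g$. A finite set $X\subset S$ lying on the same quadrics as $S$ therefore has $\rho(X)=g$.

Take $g=2m-2$ with $m\geq3$. A smooth hyperplane section of $S$ is a canonical curve with a pencil of degree at most $m$. It thus lies on a scroll of codimension at least $m-2$. Since $S$ is arithmetically Cohen--Macaulay, it has the same Betti numbers as this curve, and so $a_{g-m}(X)\neq0$. Hence $f(m)\geq2m-2$.

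Taking $g=2m$ instead, we see that the bound $f(m)=2m-1$ would force $a_m(S)=0$. This vanishing is Voisin's theorem \cite{Vo}, which gives Green's conjecture for general curves of even genus. We leave open whether $f$ can be taken to be linear in $m$.
\end{remark}

\end{document}
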